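\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Ree}{Re}
\numberwithin{equation}{section}

\begin{document}
\title[Non-uniqueness for MHD with magnetic diffusion]
{Non-uniqueness for the 2D Magnetohydrodynamics Equations with only Magnetic Diffusion, for Every Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 2D incompressible magnetohydrodynamics (MHD) equations with magnetic diffusion $(-\Delta)^\beta$, $\beta\ge1$, and no viscosity have a global weak solution for every $H^1$ datum. We show that uniqueness fails in this class whatever the magnetic field. We construct one compactly supported velocity $u_*$, with vorticity in every $L^p$, $p<\infty$, that has the following property. For every $\beta\ge 1$, every $b_0\in H^1$ and every $\bar u_0\in H^1$ with bounded vorticity, the datum $(u_*+\bar u_0,b_0)$ generates a continuum of global weak solutions. There is no external force, and no smallness or symmetry is assumed. For $\beta>1$ the result is sharp in the Lebesgue scale, since bounded vorticity implies uniqueness.
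\end{abstract}
\maketitle

\section{Introduction}

We study the initial-value problem for the two-dimensional incompressible MHD equations without viscosity,
\begin{equation}\label{MHD}
\begin{cases}
\p_t u+u\cdot\nabla u=-\nabla p+b\cdot\nabla b,\qquad x\in\mathbb R^2,\ t>0,\\
\p_t b+u\cdot\nabla b+(-\Delta)^\beta b=b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{cases}
\end{equation}
where $\beta\ge1$. The physical case is $\beta=1$. We write $\om=\nabla\times u$ and $j=\nabla\times b$, and all initial fields are divergence-free. A \emph{weak solution} is a distributional solution, weakly continuous in time, such that
$$
(u,b)\in L^\infty([0,T];H^1),\qquad j\in L^2([0,T];H^\beta)\qquad\text{for all }T>0.
$$
Such solutions satisfy the energy identity, and they exist for all data in $H^1$ \cite{CaoWu,LZ}. Cao, Wu and Yuan \cite{CWY} singled out their uniqueness as an open question. Our main theorem answers it negatively for every initial magnetic field.

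\begin{thm}\label{main}
There is a compactly supported divergence-free field $u_*$, smooth away from the origin, with $\nabla u_*\in L^p$ for all $p<\infty$, such that the following holds. Let $\beta\ge1$, $b_0\in H^1(\mathbb R^2)$ and
$$
u_0=u_*+\bar u_0,\qquad \bar u_0\in H^1(\mathbb R^2),\quad \nabla\times\bar u_0\in L^\infty(\mathbb R^2).
$$
Then, for every $T>0$, \eqref{MHD} has a continuum of weak solutions that are pairwise different on $[0,T]$. Each of them satisfies $\om\in L^\infty_{\rm loc}([0,\infty);L^p)$ for all $2\le p<\infty$.
\end{thm}

In particular, for each fixed $b_0\in H^1$, the velocities for which uniqueness fails are dense among the divergence-free fields in $H^1$. All our solutions are limits of classical solutions of \eqref{MHD}, with exponents decreasing to $1$ when $\beta=1$. For $\beta>1$, Yudovich's method gives the complementary statement.

\begin{thm}\label{uniq}
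Let $\beta>1$, $(u_0,b_0)\in H^1$ and $\om_0\in L^\infty$. Then \eqref{MHD} has exactly one weak solution.
\end{thm}

We do not settle the other problem discussed in \cite{CWY}, the global regularity of smooth solutions for $\beta=1$. Nor do we know whether Theorem \ref{uniq} holds for $\beta=1$.

\vskip .1in
We next describe earlier work. For $\beta>1$, data in $H^s$, $s>2$, with $\nabla j_0\in L^\infty$ generate a unique global solution in $H^s$. This is the main theorem of \cite{CWY}, also obtained by Jiu and Zhao \cite{JZ}, and we use it below. Logarithmic enhancements of the Laplacian were treated in \cite{Ag,Ye}. For $\beta=1$ there are global $W^{1,p}$-bounds \cite{JNW} and global small solutions on the torus \cite{WZ}. For the viscous and resistive system, non-uniqueness is known in much rougher classes, see for instance \cite{MNY}.

\vskip .1in
When $b\equiv0$, \eqref{MHD} is the Euler system. Bounded vorticity gives uniqueness \cite{Yu}, and Vishik showed that $L^p$ vorticity does not if a force is allowed (see \cite{ABC,CFMS}). The force was recently removed by Choi \cite{Choi}, by Hou, Qin, Song and Zhang \cite{HQSZ} and by Coiculescu \cite{Coi}. These are the works closest to ours. They produce two solutions from a specially designed vorticity, which in \cite{Choi,Coi} belongs to every $L^p$, $p<\infty$. In particular, non-uniqueness for \eqref{MHD} with $b_0=0$ is already known. The idea of an infinite cascade of unstable structures, each exciting the next larger one, is due to these authors, although we use none of their results. What Theorem \ref{main} adds is that the magnetic field and the background flow are arbitrary, and that there is a continuum of solutions.

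\vskip .1in
We now outline the proof. A magnetic field creates vorticity at every scale and destroys all symmetries, and the cascade amplifies these errors as readily as the signal. So there is no explicit solution to compare with. Two ideas overcome this.

The first is a near-resonance. The field $u_*$ consists of copies of one unstable vortex, with rapidly decreasing radii and with amplitudes $\mu^k$, where $\mu$ is \emph{close to $1$}. Consecutive vortices then have almost the same unstable eigenvalue. While vortex $k$ is still in its linear phase, it drives vortex $k-1$ with a gain of order $(\mu-1)^{-1}$. This signal is too strong to be cancelled by anything that vortex $k$ does after it breaks up, or by the Lorentz force.

The second idea is topological. The phase of the unstable mode passes from one vortex to the next by a map of degree one. By perturbing an arbitrarily small vortex, we can therefore prescribe the phase of a fixed one.

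\vskip .1in
Section 2 constructs the unstable vortex. Section 3 bounds the Lorentz force and proves Theorem \ref{uniq}. Section 4 carries the instability from one scale to the next. Section 5 iterates this step and proves Theorem \ref{main}.

\section{Functional spaces and an unstable vortex}

This section collects the linear facts needed later. We identify $\mathbb R^2$ with $\mathbb C$ and write $y=re^{i\theta}$. The disc of center $y$ and radius $r$ is $B(y,r)$, and $B_r=B(0,r)$. We write $K*w=\nabla^\perp\Delta^{-1}w$ for the Biot--Savart law. Let $H$ be the space of complex $w\in\dot H^{-1}(\mathbb R^2)$ supported in $\overline B_2$, with $\|w\|_H=\|K*w\|_{L^2}$. Note that $\|\nabla\cdot f\|_H\le\|f\|_{L^2}$, and that the zero-mean functions of $L^2(B_2)$ embed compactly in $H$.

If $W\in C_c^\infty(B_1)$ is radial and has zero mean, then $U=K*W=\Omega(r)y^\perp$ vanishes outside $B_1$. The linearized Euler operator at $W$ is
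$$
\cL w=-U\cdot\nabla w-(K*w)\cdot\nabla W .
$$

\begin{prop}\label{vortex}
There are such a $W$, a number $\sigma$ with $\gamma=\Ree\sigma>0$, a function $\chi=\chi_2(r)e^{2i\theta}\in C_c^\infty(B_1)$ and a bounded linear functional $a$ on $H$ with the following properties.
\begin{enumerate}
\item[1)] $\cL\chi=\sigma\chi$, $a(\chi)=1$ and $a(e^{t\cL}w)=e^{\sigma t}a(w)$. The functional $a$ annihilates every angular mode other than $e^{2i\theta}$.
\item[2)] For real $w\in H$, the function $w^s=w-2\Ree(a(w)\chi)$ satisfies
$$\|e^{t\cL}w^s\|_H\le Ce^{2\gamma t/3}\|w^s\|_H,\qquad t\ge0.$$
\item[3)] $\int\bar y^2\chi\,dy\ne0$ and $a(\nabla^\perp(y^2)\cdot\nabla W)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
We smooth a piecewise constant vortex, as in \cite{CFMS}. Ours is a shielded vortex of the type studied by Flierl \cite{Fl}. Let $r_2=\frac12$, $\varrho=3^{-1/2}$ and $r_1=\varrho r_2$. Let $W_0$ equal $\frac23$ for $r<r_1$, $-\frac13$ for $r_1<r<r_2$, and $0$ for $r>r_2$. Let $W$ be the mollification of $W_0$ in the variable $r^2$, by an even nonnegative kernel of small width $\xi$. Then $W$ has zero mean. The measure $dW=W'(r)dr$ is negative with mass $1$ on a thin layer around $r_1$, and positive with mass $\frac13$ on a thin layer around $r_2$.

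The group generated by $-U\cdot\nabla$ grows at most linearly on $H$, and the other term of $\cL$ is compact on $H$. Hence $e^{t\cL}$ has essential growth bound at most $0$ \cite[IV.2.12]{EN}. By \cite[V.3.1]{EN}, 1) and 2) follow if the only eigenvalues with real part at least $2\gamma/3$ are $\sigma$ and $\bar\sigma$, and they are algebraically simple and lie in the modes $e^{2i\theta}$ and $e^{-2i\theta}$.

The operator $\cL$ preserves angular modes and vanishes on radial functions. By conjugation it suffices to consider the modes $m\ge1$. The eigenvalue equation shows that a generalized eigenfunction whose eigenvalue has positive real part is of the form $r^{-1}W'(r)h(r)e^{im\theta}$ with $h$ bounded. On such functions $\cL$ acts as $-iA_m$, where
$$
A_mh=m\Omega h+\frac12\int\min\Big(\frac rs,\frac sr\Big)^mh(s)\,dW(s)
\qquad\text{on }L^2(|dW|).
$$
The skew-adjoint part of $A_m$ involves only the interaction between the two layers. Its norm is at most $\frac12\varrho(\varrho+C\xi)^m$. For $m\ge3$ this is at most $(\varrho+C\xi)\gamma_0$, where $\gamma_0=\varrho^3/2$. Note that $\varrho<\frac23$.

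For $m=1,2$, freeze $\Omega$ and the kernel at their limiting values on each layer. This changes $A_m$ by $O(\xi)$ in norm. On functions with zero mean on each layer, the frozen operator is self-adjoint. On the orthogonal complement, which consists of the functions constant on each layer, it is the matrix
$$
\begin{pmatrix}m/3-1/2&\varrho^m/6\\-\varrho^m/2&1/6\end{pmatrix}.
$$
This matrix is nilpotent for $m=1$, and has eigenvalues $\frac16\pm i\gamma_0$ for $m=2$. The resolvents of the frozen operators are bounded uniformly in $\xi$ away from their spectra. So for small $\xi$, $-iA_2$ has one simple eigenvalue $\sigma$ with $\Ree\sigma=\gamma_0+o(1)$. The rest of the spectra of $-iA_1$ and $-iA_2$ has real part at most $o(1)$. This proves 1) and 2), with $\chi=r^{-1}W'he^{2i\theta}$ and $h$ the eigenfunction of $A_2$. Elliptic regularity shows that $\chi$ is smooth.

Since $A_2$ is symmetric for the nondegenerate bilinear form $\int fg\,dW$ and the eigenvalue is simple,
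$$
a(r^{-1}W'fe^{2i\theta})=\int fh\,dW\Big/\int h^2\,dW .
$$
The function $\nabla^\perp(y^2)\cdot\nabla W$ corresponds to $f=-2ir^2$, and $\int\bar y^2\chi=2\pi\int r^2h\,dW$. So 3) is equivalent to $\int r^2h\,dW\ne0$. As $\xi\to0$, with $h$ suitably normalized, this integral tends to $r_1^2(h_2-h_1)$, where $(h_1,h_2)$ is an eigenvector of the matrix above. A real matrix has no real eigenvector for a non-real eigenvalue, so $h_1\neq h_2$.
\end{proof}

\section{Global $L^q$-bounds and the Lorentz force}

This section bounds the source term in the vorticity equation
\begin{equation}\label{vort}
\p_t\om+u\cdot\nabla\om=b\cdot\nabla j .
\end{equation}
The bounds are in the spirit of \cite{JNW}. We need them to be uniform as $\beta\downarrow1$ and to depend on $b_0$ only through its $H^1$-norm. A \emph{classical solution} is the global solution given by \cite{CWY} for $\beta>1$ and data in $\bigcap_sH^s$.

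\begin{prop}\label{Lq}
There is a nondecreasing function $\mathcal C$ with the following property. Let $1<\beta\le R$ and $4\le q\le R$, and let $(u,b)$ be a classical solution with $\|u_0\|_{H^1}+\|b_0\|_{H^1}\le R$. Then $b\cdot\nabla j=g_1+g_2$, where, for $0<t\le R$,
\begin{gather}
\|(u,b)(t)\|_{H^1}+\|j\|_{L^2_tH^\beta}+\int_0^t\|g_1\|_{L^{2q}}\le\mathcal C(R),\label{g1}\\
\|\om(t)\|_{L^q}+t^{-1/3}\int_0^t\|g_2\|_{L^q}\le\mathcal C(R)(1+\|\om_0\|_{L^q}).\label{g2}
\end{gather}
\end{prop}

\begin{proof}
In this proof constants depend only on $R$. As in \cite{CaoWu}, the equations for $\om$ and $j$ give
$$
\tfrac12\tfrac d{dt}\big(\|\om\|_{L^2}^2+\|j\|_{L^2}^2\big)+\|j\|_{\dot H^\beta}^2\le C\|\om\|_{L^2}\|j\|_{L^2}\|\nabla j\|_{L^2}.
$$
We have $\|\nabla j\|_{L^2}^2\le\|j\|_{L^2}^2+\|j\|_{\dot H^\beta}^2$, and the energy identity bounds $\int\|j\|^2_{L^2}dt$. Gronwall's inequality yields the first two bounds in \eqref{g1}. In particular $\cE=u_1b_2-u_2b_1$ is bounded in $L^\infty_tL^{r}$ for $2\le r\le2q$.

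Write $b=b^0+b^1$, where $b^0=e^{-t(-\Delta)^\beta}b_0$ and
$$
\p_tb^1+(-\Delta)^\beta b^1=-\nabla^\perp\cE,\qquad b^1(0)=0.
$$
Let $g_1=b\cdot\nabla(\nabla\times b^0)$ and $g_2=b\cdot\nabla(\nabla\times b^1)$. The kernel estimates for $e^{-t(-\Delta)^\beta}$ give $\|b^1\|_{L^\infty}\le C$ and, for $2\le r\le2q$,
$$
\|b\|_{L^\infty}\le Ct^{-\frac1{4q}},\qquad
\|\nabla b^0\|_{L^{2q}}\le Ct^{-\frac12+\frac1{2q}},\qquad
\|\nabla^2b^0\|_{L^r}\le Ct^{-1+\frac1r}.
$$
Hence $g_1$ is bounded in $L^1_t(L^q\cap L^{2q})$. Maximal regularity gives
$$
\|\nabla b^1\|_{L^2_tL^{2q}}\le C\|\cE\|_{L^2_tL^{2q}}\le C,\qquad
\|\nabla^2b^1\|_{L^2_tL^q}\le C\|\nabla\cE\|_{L^2_tL^q}.
$$
Indeed, the symbols $\xi_k\xi_l/(1+i\tau+|\xi|^{2\beta})$ satisfy the Marcinkiewicz conditions uniformly for $1\le\beta\le R$, so they are multipliers on these mixed-norm spaces \cite{Liz}. Since
$\|\nabla\cE\|_{L^q}\le C\|b\|_{L^\infty}\|\om\|_{L^q}+C\|u\|_{L^{2q}}\|\nabla b\|_{L^{2q}}$, we obtain
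$$
\int_0^t\|g_2\|_{L^q}\le Ct^{1/3}\|\nabla\cE\|_{L^2_tL^q}\le Ct^{1/3}\Big(1+\int_0^ts^{-1/8}\|\om(s)\|_{L^q}^2ds\Big)^{1/2}.
$$
Inserting this in \eqref{vort} and applying Gronwall's inequality proves \eqref{g2}.
\end{proof}

Consider a sequence of classical solutions whose data converge in $H^1$ and whose exponents converge to some $\beta\ge1$. By \eqref{g1} and the Aubin--Lions lemma, it is precompact in $C([0,\infty);L^2_{\rm loc})$, and each limit is a weak solution.

\begin{proof}[Proof of Theorem \ref{uniq}]
Mollify the data, and take $q$ so large that $(1+\frac1q)/\beta<1$ and $\frac1\beta+\frac1{4q}<1$. In the notation above,
$$
\|\nabla^2b^0\|_{L^\infty}\le Ct^{-1/\beta},\qquad
\|\nabla^2b^1(t)\|_{L^\infty}\le C\int_0^t(t-s)^{-(1+1/q)/\beta}\|\nabla\cE\|_{L^q}\,ds .
$$
So $b\cdot\nabla j$ and $\nabla b$ are bounded in $L^1_tL^\infty$. In the limit we get a weak solution $(u,b)$ with $\om\in L^\infty_tL^\infty$ and $\nabla b\in L^1_tL^\infty$. In particular $\|\nabla u\|_{L^r}\le Cr$ for $r\ge2$.

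Let $(\tilde u,\tilde b)$ be the difference between another weak solution and this one, and let $D=\|(\tilde u,\tilde b)\|^2_{L^2}$. The difference is bounded in $L^4$, so for $r\geq 2$
$$
D'\le2\int|\nabla u|(|\tilde u|^2+|\tilde b|^2)+4\int|\nabla b||\tilde u||\tilde b|\le CrD^{1-2/r}+2\|\nabla b\|_{L^\infty}D .
$$
Choosing $r=\log(1/D)$ for small $D$ and applying Osgood's lemma, as in \cite{Yu}, gives $D=0$.
\end{proof}

\section{Transfer of the instability to the next scale}

This section studies finitely many vortices that move in their own velocity field plus a perturbation $v$. The magnetic field will enter only through $v$.

Let $\mu\in(1,2)$ and $\kappa=\mu^{-1/2}$. Let $(\lambda_k)$ be a sequence with
\begin{equation}\label{lam}
\lambda_1\ge\lambda_*,\qquad 0\le\lambda_{k+1}-\lambda_k\le\tfrac12(1-\kappa)\log\mu,\qquad\lambda_k\to\infty,
\end{equation}
and set
$$
\ep_k=e^{-\lambda_k},\quad\rho_k=\ep_k^{1/4},\quad M_k=\mu^k,\quad\ell_k=\rho_1\cdots\rho_{k-1},\quad T_k=\sum_{l\ge k}\frac{\lambda_l}{\gamma M_l}.
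$$
Note that $T_k\le3T_{k+1}$. The constants $\eta,\nu,\delta$ (small), $A$ (large), $\mu$, $A'$, $\Gamma$ and $\lambda_*$ will be chosen in this order. The letter $C$ denotes constants depending only on $W$ and $\eta$. The constants $C_\mu$ may also depend on $\nu,\delta,A,\mu,A'$. We write $o(1)$ for quantities that become uniformly small when $\lambda_*$ is large.

Let $v$ be a smooth divergence-free field, and let $\om_1,\dots,\om_N$ be smooth solutions of
\begin{equation}\label{sys}
\p_t\om_k+u\cdot\nabla\om_k=0,\qquad u=v+\sum_{l=1}^NK*\om_l .
\end{equation}
The size of $v$ at scale $\ell_k$ is measured by
$$
n_k=\sup\Big\{\frac{|v(t,x)-v(t,x')|}{M_k\ell_k}:\ |x-x'|\le\ell_k,\ t\le3T_k\Big\}.
$$
Define centers by $z_k'=(v+\sum_{l<k}K*\om_l)(t,z_k)$ and $z_k(0)=4\ell_k$. In \emph{frame $k$} the space variable $y$ is given by $x=z_k+\ell_ky$ for even $k$ and by $x=z_k+\ell_k\bar y$ for odd $k$. Time is $M_kt$, and vorticities are multiplied by $(-1)^k/M_k$. These changes preserve the Biot--Savart law. In frame $k$, we denote $\om_k$ by $W+w_k$, the sum $\sum_{l>k}\om_l$ by $\Theta_k'$, and the position of $z_{k+1}$ by $p_k$. With $\Theta_k=W+w_k+\Theta'_k$, we have
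\begin{equation}\label{frame}
\Theta_{k-1}'(p_{k-1}+\rho_{k-1}\bar y)=-\mu\,\Theta_k(y),\qquad p_k(0)=-4+4\rho_k.
\end{equation}
The initial data depend on a phase $\alpha\in\mathbb R/2\pi\mathbb Z$:
\begin{equation}\label{data}
w_k(0)=0\quad(k<N),\qquad w_N(0)=2\Ree(A\ep_Ne^{i\alpha}\chi).
\end{equation}
Each $\om_k$ has zero mean and conserves its Lebesgue norms. Therefore
\begin{equation}\label{mass}
\|\Theta_k\|_{L^1}+\|K*\Theta_k\|_{L^\infty}\le C .
\end{equation}

Let $1+r_k$ be the largest value of $|y|$, in frame $k$, among the particles that started in $\overline B_1$. Set
\begin{gather*}
a_k=a(w_k),\qquad S_k=\sup_{\tau\ge0}e^{-2\gamma\tau/3}\|e^{\tau\cL}w_k^s\|_H,\qquad \Pi_k=\int y\,\Theta_k\,dy,\\
Y_k=\max\big\{S_k,\ \eta\|w_k\|_{L^4},\ \eta^2r_k,\ \eta^2|p_k-p_k(0)|,\ \rho_k^{-2}|\Pi_k|\big\},\\
X_k=\max\{|a_k|,Y_k\}.
\end{gather*}
The entry containing $p_k$ is omitted when $k=N$. The influence of the larger and of the smaller vortices on vortex $k$ is measured by
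$$
O_k=\sum_{l<k}\mu^{l-k}X_l,\qquad
I_k=\sup\Big\{\Big|\int f\,\Theta_k'\Big|:\ f\text{ harmonic on }B(-4,1),\ |f|\le1\Big\}.
$$
For a given $k$ and $0\le\tau\le\lambda_k/\gamma$, define barriers by
\begin{equation}\label{bar}
\phi_k(\tau)=\ep_ke^{\gamma\tau},\qquad\phi_l=\ep_l\,\phi_{l+1}^\kappa\quad(l<k).
\end{equation}
We say that $(H_k)$ holds at a given time if
\begin{enumerate}
\item[(a)] $|a_k|\ge A\ep_k$ and $X_k\le A'\ep_k$;
\item[(b)] $X_l\le\phi_l(0)$ for all $l<k$;
\item[(c)] either $k=N$, or $\Theta_{k+1}$ is supported in $B_5$ and $|\Pi_{k+1}|\le\rho_k$.
\end{enumerate}
For $A'$ large enough, $(H_N)$ holds at $t=0$.

\begin{prop}\label{step}
For every sufficiently small $\nu$, the remaining constants can be chosen so that the following holds. Assume \eqref{lam} and
\begin{equation}\label{noise}
n_l\le\mathcal Ne^{-\lambda_l^2}\qquad(1\le l\le N)
\end{equation}
for some number $\mathcal N$. Then there is $k_1\geq2$, depending only on $\mathcal N$ and $(\lambda_l)$, with the following property. If $k_1\le k\le N$ and $(H_k)$ holds at a time $s\le T_{k+1}$, then there is $s'\in(s,T_k]$ such that:
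\begin{enumerate}
\item[1)] On $[s,s']$, $|a_k|$ has positive derivative, $|a_k(s')|=\delta$, and
$$a_k(t)=a_k(s')e^{-\sigma M_k(s'-t)}(1+O(\nu)).$$
\item[2)] On $[s,s']$, $w_k$ is supported in $B_2$, $S_k+|\int y\,w_k|\le C\nu\delta$, and $X_l\le\nu\delta$ for $l<k$.
\item[3)] $(H_{k-1})$ holds at time $s'$, and $|a_{k-1}(s')/(c_ka_k(s'))-1|\le\frac12$, where $c_k\neq0$ depends only on $k$ and the parameters.
\end{enumerate}
\end{prop}

We first derive differential inequalities. Call level $k$ \emph{orderly} if $X_l\le\eta^2/10$ and $O_l\le\rho_l^3$ for all $l\le k$, and $\Theta_k'$ is supported in $B(-4,\frac12)$. Then $\Theta_k$ is supported in $B_5$. By \eqref{frame}, the disc $B_6$ of frame $k$ lies in the disc $B(-4,\frac12)$ of frame $k-1$. Hence all levels $l<k$ are orderly too. A dot denotes the upper right derivative with respect to the time of the level in question.

\begin{lemma}\label{ode}
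Let level $k$ be orderly, and let $E_k=C(X_k^2+I_k+O_k+\rho_k^{-2}n_k)$ with $C$ large enough. Then
\begin{equation}\label{ode1}
|\dot a_k-\sigma a_k|\le E_k,\qquad\dot S_k\le\tfrac{2\gamma}3S_k+E_k,\qquad\dot Y_k\le\tfrac{2\gamma}3X_k+E_k .
\end{equation}
In particular $\dot X_k\le\gamma X_k+E_k$. If $k\ge2$, then, with a constant $c_0\ne0$ depending only on $W$,
\begin{gather}
I_{k-1}\le C\ep_{k-1}(X_k+I_k),\label{ode2}\\
\begin{split}
|\dot a_{k-1}-\sigma a_{k-1}-\mu c_0\ep_{k-1}a_k|\le{}&C\ep_{k-1}\big(S_k+I_k+(\rho_{k-1}+X_{k-1})X_k\big)\\
&+C(X_{k-1}^2+O_{k-1}+n_{k-1}).
\end{split}\label{ode3}
\end{gather}
\end{lemma}

\begin{proof}
In frame $k$ the velocity is $U+K*w_k+V$, where $V=V^h+V^n+K*\Theta_k'$. Here $V^h$ comes from the levels $l<k$, $V^n$ comes from $v$, and both vanish at $y=0$. Since $U=0$ outside $B_1$, level $l<k$ acts only through $w_l$. It contributes a harmonic field whose gradient is at most $C\mu^{l-k}X_l$ on $B_6$. Thus
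$$
|V^h|\le CO_k,\quad|V^n|\le Cn_k\ \text{ on }B_6,\qquad|K*\Theta_k'|\le CI_k\ \text{ on }B_2 .
$$
The perturbation solves
\begin{equation}\label{weq}
\dot w_k=\cL w_k-\nabla\cdot(VW)-\nabla\cdot\big((K*w_k+V)w_k\big).
\end{equation}
Since $\|K*w_k\|_{L^\infty}\le C\|w_k\|_{L^4}$, the last two terms have $H$-norm at most $E_k$. With Proposition \ref{vortex}, this gives the first two inequalities in \eqref{ode1}.

The $L^4$-norm is estimated by transport, as in \cite{BGS,Lin}. The function $w_k$ is carried by the full velocity, with source $-(K*w_k+V)\cdot\nabla W$. We also have $\|K*w\|_{L^4}\le C\|w\|_H^{2/3}\|w\|_{L^4}^{1/3}$. Hence
$$
\|w_k\|_{L^4}^{\,\boldsymbol\cdot}\le\tfrac\gamma3\|w_k\|_{L^4}+C_0(|a_k|+S_k)+E_k,\qquad
\dot r_k,\ |\dot p_k|\le C_0\|w_k\|_{L^4}+E_k ,
$$
with $C_0$ independent of $\eta$. For $r_k$ we used that $U$ is tangent to circles, and for $p_k$ that $\dot p_k=(K*w_k+V^h+V^n)(p_k)$. We fix $\eta$ so that $C_0\eta\le\gamma/6$.

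The self-induced velocity does not change the first moment, so $\dot\Pi_k=\int(V^h+V^n)\Theta_k$. Harmonic functions integrate to zero against $W$, by the mean value property. Therefore
$$
\rho_k^{-2}|\dot\Pi_k|\le C\rho_k^{-2}\big(O_k(X_k+I_k)+n_k\big)\le C\rho_kX_k+E_k .
$$
This completes the proof of \eqref{ode1}.

Now write $p=p_{k-1}$ and $\rho=\rho_{k-1}$. For $f$ harmonic on $B(-4,1)$ with $|f|\le1$, \eqref{frame} gives
\begin{equation}\label{tay}
\int f\,\Theta_{k-1}'=-\mu\rho^2\int f(p+\rho\bar y)\,\Theta_k(y)\,dy .
\end{equation}
Expand $f$ at $p$. The constant term contributes nothing, and the linear term contributes at most $C\rho^3|\Pi_k|\le C\rho^5X_k$. The remainder is harmonic and $O(\rho^2)$ on $B_6$, so it contributes at most $C\rho^4(X_k+I_k)$. This is \eqref{ode2}.

Finally, apply $a$ to \eqref{weq} at level $k-1$. The only term not bounded by the right side of \eqref{ode3} is
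$$
-a\big((K*\Theta'_{k-1})\cdot\nabla W\big)=\int f\,\Theta_{k-1}',\qquad f(y')=\frac{a(\nabla^\perp(y^2)\cdot\nabla W)}{8\pi\,y'^{\,2}} .
$$
Here we used that the $e^{2i\theta}$ mode of $y\mapsto\log|y-y'|$ is $-y^2/(4y'^{\,2})$ for $|y|<|y'|$. Expanding \eqref{tay} one order further gives
$$
\int f\,\Theta_{k-1}'=-\tfrac12\mu\rho^4f''(p)\int\bar y^2\Theta_k+O\big(\rho^5(X_k+I_k)\big).
$$
Moreover $\int\bar y^2\Theta_k=a_k\int\bar y^2\chi+O(S_k+I_k)$ and $|p+4|\le C(\rho+X_{k-1})$. This proves \eqref{ode3} with $c_0=-\frac12f''(-4)\int\bar y^2\chi$, which is nonzero by Proposition \ref{vortex}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
We use the time $\tau=M_k(t-s)\in[0,\lambda_k/\gamma]$, so that $t\le T_k$.

\vskip .05in
\noindent\emph{Step 1: the barriers and the bootstrap.} Let $l\le k$ and $m=k-l$. By \eqref{bar}, $\phi_l'=\gamma\kappa^m\phi_l$, $\phi_k\le1$, and $\phi_l\le\ep_l$ for $l<k$. By \eqref{lam},
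$$
\log\frac1{\phi_l}\le\sum_{i=0}^m\kappa^i\lambda_{l+i}\le\lambda_l\frac{1-\kappa^{m+1}}{1-\kappa}+\frac{\kappa\log\mu}{2(1-\kappa)} .
$$
Since $\phi_{l-1}/\phi_l=\ep_{l-1}\phi_l^{\kappa-1}$, it follows that $\phi_{l-1}\le\sqrt\mu\,\ep_l^{\kappa^{m+1}}\phi_l$. Therefore
\begin{equation}\label{outer}
\sum_{i<l}\mu^{i-l}\phi_i\le C_\mu\ep_l^{\kappa^{m+1}}\phi_l,\qquad \phi_l\ge e^{-C_\mu\lambda_l}.
\end{equation}
The sequence $\mathcal Ne^{-\lambda_l^2+C_\mu\lambda_l}$ is bounded and tends to zero. So \eqref{noise} allows us to choose $k_1$ such that, for $k\ge k_1$,
\begin{equation}\label{noise2}
\rho_l^{-2}n_l\le\ep_l\,\mu^{(k-l)/2}\phi_l\quad(l\le k),\qquad n_{k+1}\le\rho_k\quad(\text{if }k<N).
\end{equation}

Let $G=A'\ep_ke^{2\gamma\tau/3}$, so that $G\le A'\ep_k^{1/3}$. Let $[0,\tau_*]$ be the largest interval in $[0,\lambda_k/\gamma]$ on which $|a_k|\le\delta$ and
\begin{gather}
\tfrac12\le\frac{|a_k(\tau)|}{|a_k(0)|e^{\gamma\tau}}\le2,\qquad X_k\le2(|a_k|+G),\label{B1}\\
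X_{k-1}\le\Gamma\phi_{k-1},\qquad X_l\le\phi_l\quad(l\le k-2),\label{B2}\\
\operatorname{supp}\Theta_{k+1}\subset \overline B_{1/(10\rho_k)}\quad(\text{if }k<N).\label{B3}
\end{gather}
On this interval $X_k\le3\delta$ and $X_k\le6A'\phi_k$. Also $O_l\le C_\mu\Gamma\ep_l\le\rho_l^3$ for $l\le k$. So level $k$ is orderly if $\delta$ is small. Steps 2--4 show that the interval cannot end because of \eqref{B1}--\eqref{B3}.

\vskip .05in
\noindent\emph{Step 2: the smaller vortices.} If $k=N$, then $I_k=0$. Otherwise we work in frame $k+1$, where we know nothing about the shape of $\Theta_{k+1}$. On the disc in \eqref{B3}, the fields $V^h$ and $V^n$ of this frame satisfy
$$
|\nabla V^h|\le C\delta,\qquad|\nabla^2V^h|\le C\rho_k,\qquad|V^n|\le\rho_k(1+|y|).
$$
Let $\mathcal R\geq5$ be the radius of the smallest disc centered at $0$ that contains $B_5$ and the support of $\Theta_{k+1}$. By \eqref{mass},
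$$
\dot{\mathcal R}\le C+C\delta\mathcal R,\qquad|\dot\Pi_{k+1}|\le C\delta|\Pi_{k+1}|+C\rho_k\mathcal R^2.
$$
For small $\delta$, (c) gives $\mathcal R\le Ce^{\gamma\tau/8}\le C\rho_k^{-1/2}$, which improves \eqref{B3}. It also gives $|\Pi_{k+1}|\le C\rho_ke^{\gamma\tau/2}$. Taylor expansion as in \eqref{tay} yields
\begin{equation}\label{Ik}
I_k\le C\big(\rho_k^3|\Pi_{k+1}|+\rho_k^4\mathcal R^2\big)\le C\ep_ke^{\gamma\tau/2}.
\end{equation}

\vskip .05in
\noindent\emph{Step 3: vortex $k$.} We have $|a_k|\ge\frac12A\phi_k$ and $G^2\le C_\mu\ep_k^{2/3}|a_k|$. Together with \eqref{outer}, \eqref{noise2} and \eqref{Ik}, and since $\kappa>\frac12$, this gives
$$
E_k/|a_k|\le C|a_k|+CA^{-1}e^{-\gamma\tau/2}+C_\mu\Gamma\ep_k^{1/2}.
$$
By \eqref{B1}, $\int_0^{\tau_*}|a_k|\le C\delta$. We choose $\delta$ and $A$ so that, for large $\lambda_*$,
$$
E_k\le\nu|a_k|,\qquad\int_0^{\tau_*}E_k/|a_k|\,d\tau\le\nu .
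$$
Then \eqref{ode1} shows that $|a_k|$ has positive derivative and that
\begin{equation}\label{ak}
a_k(\tau)=a_k(\tau_*)e^{-\sigma(\tau_*-\tau)}(1+O(\nu)),\qquad S_k\le G+C\nu|a_k| .
\end{equation}
Whenever $Y_k>|a_k|$, \eqref{ode1} and $2\nu\le\gamma/3$ give $(Y_k-|a_k|)^{\boldsymbol\cdot}\le\frac{2\gamma}3(Y_k-|a_k|)$. Hence $X_k\le|a_k|+G$. Both parts of \eqref{B1} are improved.

\vskip .05in
\noindent\emph{Step 4: the larger vortices.} By \eqref{ode2} and \eqref{Ik}, $I_{k-1}\le C_\mu\ep_{k-1}\phi_k\le C_\mu\phi_{k-1}$. For $l\le k-2$ we have $\ep_l\phi_{l+1}=\phi_l\phi_{l+1}^{1-\kappa}\le\ep_l^{1-\kappa}\phi_l$. A downward induction using \eqref{ode2} then gives
$$
I_l\le C_\mu\Gamma\ep_l^{1-\kappa}\phi_l\le\phi_l\qquad(l\le k-2).
$$
Consequently $E_{k-1}\le(C_\mu+o(1))\phi_{k-1}$. At a time when $X_{k-1}=\Gamma\phi_{k-1}$,
$$
\frac{dX_{k-1}}{d\tau}\le\mu^{-1}(\gamma\Gamma+C_\mu+o(1))\phi_{k-1}<\gamma\kappa\Gamma\phi_{k-1}=\Gamma\phi_{k-1}',
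$$
provided $\Gamma$ is large, because $\kappa>1/\mu$.

For $m=k-l\ge2$, the same bounds give
$$
E_l/\phi_l\le C_\mu\Gamma\big(\ep_l^{1-\kappa}+\ep_l^{\kappa^{m+1}}+\ep_l\mu^{m/2}\big)<\gamma(\mu^{m/2}-1).
$$
The last inequality holds for all $m$ beyond some $m_0(\mu)$ once $\ep_1$ is small. It holds for the finitely many other $m$ when $\lambda_*$ is large. So at a time when $X_l=\phi_l$,
$$
\frac{dX_l}{d\tau}\le\mu^{-m}(\gamma\phi_l+E_l)<\gamma\kappa^m\phi_l=\phi_l'.
$$
Thus the barriers in \eqref{B2} cannot be crossed.

At $\tau=\lambda_k/\gamma$, \eqref{B1} would give $|a_k|\ge A/2>\delta$. Hence $\tau_*<\lambda_k/\gamma$ and $|a_k(\tau_*)|=\delta$. Also $e^{-\gamma\tau_*}\le2A'\ep_k/\delta=o(1)$. Let $s'=s+\tau_*/M_k$. We have proved 1). Statement 2) follows from \eqref{ak}, \eqref{B2} and $|\int y\,w_k|\le|\Pi_k|+CI_k=o(1)$.

\vskip .05in
\noindent\emph{Step 5: the resonance.} Write $\ep=\ep_{k-1}$. Since $\kappa>\frac23$, we have $\ep G\le A'\ep_k^{1-\kappa}\phi_{k-1}$, and $\ep\phi_k\le\phi_{k-1}$. Insert \eqref{outer}, \eqref{noise2}, \eqref{Ik} and \eqref{ak} into Lemma \ref{ode}. We obtain
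\begin{gather*}
\Big|\frac{da_{k-1}}{d\tau}-\frac\sigma\mu a_{k-1}-c_0\ep\,a_k\Big|\le C\nu\ep|a_k|+o(1)\phi_{k-1},\\
\frac{dX_{k-1}}{d\tau}\le\frac\gamma\mu X_{k-1}+C\ep|a_k|+o(1)\phi_{k-1}.
\end{gather*}
The barrier $\phi_{k-1}$ grows at the rate $\gamma\kappa>\gamma/\mu$, and $\phi_{k-1}(\tau_*)\le\ep$. So in Duhamel's formula at time $\tau_*$, the terms $o(1)\phi_{k-1}$ contribute $o(1)\ep$. The initial values, which are at most $\phi_{k-1}(0)$, contribute at most $\ep e^{-\gamma(\kappa-1/\mu)\tau_*}=o(1)\ep$. By \eqref{ak}, the main term is
$$
c_0\ep\,a_k(\tau_*)\int_0^{\tau_*}e^{-\sigma(1-1/\mu)(\tau_*-\tau)}(1+O(\nu))\,d\tau.
$$
Altogether,
$$
a_{k-1}(\tau_*)=\frac{c_0\,\ep\,a_k(\tau_*)}{\sigma(1-1/\mu)}\big(1+O(\nu)+o(1)\big),\qquad
X_{k-1}(\tau_*)\le\frac{C\ep}{1-1/\mu},
$$
where $C$ and the constant in $O(\nu)$ are independent of $\mu$ and $A'$. We take $\nu$ so small that the relative error is at most $\frac12$ for large $\lambda_*$. We then choose $\mu$ so close to $1$ that
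$$
\frac{|c_0|\,\delta}{2|\sigma|(1-1/\mu)}\ge A,
$$
and we choose $A'\ge C/(1-1/\mu)$. This gives part (a) of $(H_{k-1})$.

Since $\phi_{k-1}(\tau_*)\le\ep_{k-1}$, the recursion \eqref{bar} shows that the final barriers of this step lie below the initial barriers of the next one. This gives (b). Part (c) holds because level $k$ is orderly and $|\Pi_k|\le\rho_k^2X_k$. This proves 3).
\end{proof}

\section{An iterative process and proof of Theorem \ref{main}}

This section applies Proposition \ref{step} repeatedly to classical solutions of \eqref{MHD}, and then passes to the limit. Fix the constants of Section 4 and set $q_k=2\lambda_k/(5\log\mu)$, so that
\begin{equation}\label{qk}
\rho_k^{2/q_k}=\mu^{-5/4}.
\end{equation}
We may assume that $q_1\geq4$. Choose $(\lambda_k)$ satisfying \eqref{lam} and growing so slowly that
\begin{equation}\label{slow}
\sup_k\ q_k^2\,\mathcal C(q_k)\,\lambda_k\,e^{\lambda_k^2}M_k^{-1/12}<\infty .
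\end{equation}
This choice does not depend on $\beta$, $\bar u_0$ or $b_0$. Define
$$
u_*(x)=\sum_{k\ge1}(-1)^kM_k\ell_k\,U\Big(\frac x{\ell_k}-4\Big).
$$
The terms have disjoint supports. Since $\rho_k\to0$, we have $\sum M_k\ell_k^{2/p}<\infty$, and so $\nabla u_*\in L^p$ for every $p<\infty$.

Let $\beta,\bar u_0,b_0$ be as in Theorem \ref{main}. Put $\beta_N=\beta$ if $\beta>1$, and $\beta_N=1+1/N$ if $\beta=1$. Let $J_N$ be a standard mollifier at scale $1/N$. Let $(u,b)^{N,\alpha}$ be the classical solution with exponent $\beta_N$ and data
$$
u^{N,\alpha}(0)=J_N\bar u_0+\sum_{k=1}^NK*\om_k(0),\qquad b^{N,\alpha}(0)=J_Nb_0,
$$
where the $\om_k(0)$ are given by \eqref{data}. These data converge to $(u_0,b_0)$ in $H^1$, uniformly in $\alpha$. For fixed $N$, the solution depends continuously on $\alpha$ in every Sobolev norm. Let $\om_k$ be transported by $u^{N,\alpha}$, and define $v$ by \eqref{sys}.

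\begin{prop}\label{verify}
Condition \eqref{noise} holds, with $\mathcal N$ independent of $N$ and $\alpha$.
\end{prop}

\begin{proof}
Fix $k$ and let $q=q_k$. Let $R_0$ bound $\beta+1$, $3T_1$, the $H^1$-norms of the data, and $\|\nabla\times\bar u_0\|_{L^2\cap L^\infty}$. Put $R=\max\{q,R_0\}$. By \eqref{qk} and the monotonicity of $\rho_l$,
$$
\ell_k^{-2/q}\le M_k^{5/4},\qquad M_l\ell_l^{2/q}\le\mu^{(k-l)/4}M_k\ell_k^{2/q}\quad\text{for all }l\geq1.
$$
Hence the total initial vorticity has $L^q$-norm at most $C_\mu RM_k^{5/4}\ell_k^{2/q}$.

The function $\nabla\times v=\om-\sum\om_l$ solves \eqref{vort} with datum $J_N\nabla\times\bar u_0$. Split it as $\zeta_1+\zeta_2$, where $\zeta_1$ has this datum and the source $g_1$, and $\zeta_2$ has zero datum and the source $g_2$. Proposition \ref{Lq} gives
$$
\|\zeta_1\|_{L^{2q}}\le R+\mathcal C(R),\qquad\|\zeta_2\|_{L^q}\le C_\mu R\,\mathcal C(R)\,t^{1/3}M_k^{5/4}\ell_k^{2/q}.
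$$
By the Calder\'on--Zygmund and Morrey inequalities, for $|x-x'|\le\ell_k$,
$$
|v(x)-v(x')|\le C_\mu R^2\,\mathcal C(R)\,\ell_k\big(M_k^{5/8}+t^{1/3}M_k^{5/4}\big).
$$
Since $3T_k\le C_\mu\lambda_k/M_k$, we get $n_k\le C_\mu R^2\,\mathcal C(R)\lambda_kM_k^{-1/12}$. We have $R=q_k$ for all but finitely many $k$, so \eqref{slow} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $k\ge k_1$ with $T_k<T$, and let $N>k$. Starting from $(H_N)$ at $t_{N+1}=0$, Proposition \ref{step} produces times
$$
0<t_N<t_{N-1}<\dots<t_k\le T_k,\qquad|a_l(t_l)|=\delta .
$$
Each $t_l$ depends continuously on $\alpha$, since $|a_l|$ reaches $\delta$ with positive derivative.

\vskip .05in
\noindent\emph{Every phase is attained.} The loop $\alpha\mapsto a_N(0)$ has degree one in $\mathbb C\setminus\{0\}$. Since $a_l\neq0$ on $[t_{l+1},t_l]$, the loops $a_l(t_{l+1})$ and $a_l(t_l)$ are homotopic. By part 3) of Proposition \ref{step}, $a_{l-1}(t_l)$ is homotopic to $c_la_l(t_l)$. So $\alpha\mapsto a_k(t_k)$ has degree one, and there are phases $\alpha_N^\pm$ for which $a_k(t_k)=\pm\delta$.

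Denote the corresponding objects by superscripts $\pm$, and let $t^*=\min\{t_k^+,t_k^-\}$. One of $a_k^\pm(t^*)$ equals $\pm\delta$. By parts 1) and 2), the other either has modulus at most $\nu\delta$, or equals $\mp\delta e^{-\sigma\tau}(1+O(\nu))$ for some $\tau\ge0$. Since $\inf_{\tau\ge0}|1+e^{-\sigma\tau}|>0$, we have $|a_k^+-a_k^-|\ge c\delta$ at time $t^*$, with $c>0$ depending only on $W$. Set
$$
Q^\pm=\int\bar y^2w_k^\pm(t^*)\,dy,\qquad P^\pm=\int\bar y\,w_k^\pm(t^*)\,dy.
$$
By part 2), $Q^\pm=a_k^\pm\int\bar y^2\chi+O(\nu\delta)$ and $P^\pm=O(\nu\delta)$. If $\nu$ was chosen small enough, then
\begin{equation}\label{sep}
|Q^+-Q^-|\ge c'\delta+8|P^-|,
\end{equation}
with $c'>0$ independent of $N$.

\vskip .05in
\noindent\emph{Two different limits.} By Section 3, the solutions $(u,b)^{N,\alpha}$ lie in a compact subset of the metrizable space $C([0,\infty);L^2_{\rm loc})$. Every limit as $N\to\infty$ is a weak solution with datum $(u_0,b_0)$. By \eqref{g2}, its vorticity lies in $L^\infty_{\rm loc}([0,\infty);L^p)$ for all $2\le p<\infty$.

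Pass to a subsequence along which the two solutions with phases $\alpha_N^\pm$ converge. We may assume that $t^*$ and the centers $z_k^\pm(t^*)$ converge as well, and that $\om_k^\pm$ converge in $L^2$ weakly, uniformly in time on $[0,T]$. Suppose that the two limit velocities agree on $[0,T]$. Bounded solutions of the transport equation with a bounded divergence-free field in $L^\infty_tH^1$ are unique \cite{DL}. So the limits of $\om_k^+$ and $\om_k^-$ agree too. The weak limits of $W+w_k^\pm(t^*)$ are then translates of each other by some $h\in\mathbb C$. They are supported in $\overline B_2$ and, by \eqref{sep}, are not both zero, so $|h|\le4$. They have zero mean, so in the limit $|Q^+-Q^-|=2|h||P^-|\le8|P^-|$. This contradicts \eqref{sep}.

\vskip .05in
\noindent\emph{A continuum.} We finish as in Kneser's theorem for ordinary differential equations. For each $N$, the set $\{(u,b)^{N,\alpha}\}_\alpha$ is compact and connected. Along a further subsequence, these sets converge in the Hausdorff metric to a compact connected set of weak solutions, which contains the two limits above. Its restriction to $[0,T]$ is a connected metric space with more than one point. It therefore has the cardinality of the continuum, and Theorem \ref{main} is proved.
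\end{proof}

\end{document}
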